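\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wk}{\widetilde{k}}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\cyc}{cyc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
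\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Iwasawa modules at totally split primes]
{Yanagisawa's conjecture and pseudo-null Iwasawa modules at totally split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa modules, Greenberg's generalized conjecture, $p$-adic logarithms}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime that splits completely in a number field $k$.
When $k$ is a CM-field of degree at least four, we prove Yanagisawa's conjecture that the $\Sigma$-ramified and the unramified Iwasawa modules of the maximal multiple $\Z_p$-extension are different for every $p$-adic CM-type $\Sigma$.
Granting the algebraic independence of $p$-adic logarithms, a proof of which was recently announced, we also prove the weak form of Greenberg's generalized conjecture for every totally imaginary $k$ of degree at least eight.
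\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\wk$ be the compositum of all $\Z_p$-extensions of a number field $k$.
Greenberg's generalized conjecture \cite[Conjecture 3.5]{Gre01} predicts that the unramified Iwasawa module $X$ of $\wk$ is pseudo-null.
A weak form, formulated by Wingberg \cite{Win}, only predicts that $X$ contains a nonzero pseudo-null submodule unless $X = 0$.
Both conjectures are open.

For an imaginary quadratic field in which $p$ splits, Fujii \cite[Theorem 2]{Fuj14} showed that such a submodule exists exactly when $X$ differs from the Iwasawa module with ramification allowed at one of the two $p$-adic primes.
Murakami \cite{Mur} used this criterion to obtain sufficient conditions for the weak form.
For CM-fields of higher degree in which $p$ splits completely, Yanagisawa \cite[Conjecture 1.7]{Yan} conjectured that the corresponding two modules are {\it always} different.
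He showed that this would follow from the weak form, and that for certain quartic fields it is equivalent to Greenberg's generalized conjecture.

Our first result (Theorem \ref{thm:Yan}) proves Yanagisawa's conjecture.
The second (Theorem \ref{thm:GGC_CM}) proves Greenberg's generalized conjecture for such CM-fields when the cyclotomic Iwasawa invariants are as small as possible.
These two results are unconditional.
The third (Theorem \ref{thm:general}) establishes the weak form at totally split primes for all number fields with enough complex places, with no condition on class numbers, Iwasawa invariants, or Galois groups.
It depends on the algebraic independence of $p$-adic logarithms.

\subsection{Main theorems for CM-fields}\label{ss:intro_CM}

Throughout, $p$ is an odd prime and $k$ is a number field in which $p$ splits completely.
We use the following notation.
\begin{itemize}
\item
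$r_1$ and $r_2$ are the numbers of real and complex places of $k$, and $S$ is the set of its $p$-adic primes.
\item
$\Gamma = \Gal(\wk/k)$, $\Lambda = \Z_p[[\Gamma]]$, and $I \subset \Lambda$ is the augmentation ideal.
\item
For $\Sigma \subset S$, $X_{\Sigma}$ is the Galois group over $\wk$ of its maximal abelian pro-$p$ extension unramified outside $\Sigma$.
We put $X = X_{\emptyset}$.
It is a finitely generated torsion $\Lambda$-module by Greenberg \cite{Gre73}.
\item
$\lambda$ and $\mu$ are the Iwasawa invariants of the unramified Iwasawa module $X(k^{\cyc})$ of the cyclotomic $\Z_p$-extension $k^{\cyc}/k$.
\end{itemize}
When $k$ is a CM-field, a {\it $p$-adic CM-type} is a subset $\Sigma \subset S$ such that $S$ is the disjoint union of $\Sigma$ and its complex conjugate.

\begin{thm}\label{thm:Yan}
Let $k$ be a CM-field with $[k : \Q] \geq 4$ and let $\Sigma$ be a $p$-adic CM-type.
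Then the natural surjection $X_{\Sigma} \to X$ is not injective.
Moreover, its kernel is not pseudo-null.
\end{thm}

The first assertion is Yanagisawa's conjecture.
The condition on the degree is needed, since both modules can vanish for an imaginary quadratic field.

Because $p$ splits completely, we always have $\lambda \geq r_2$ (see \S \ref{ss:minimal}).
The next theorem concerns the case of equality.

\begin{thm}\label{thm:GGC_CM}
Let $k$ be a CM-field with $\mu = 0$ and $\lambda = r_2$.
Then $X$ is pseudo-null.
\end{thm}

See \S \ref{ss:compare} for a comparison with earlier results.

\subsection{Main theorem for general number fields}\label{ss:intro_general}

Let $\log: \C_p^{\times} \to \C_p$ be the $p$-adic logarithm with $\log p = 0$.
Consider the following statement, known as the weak $p$-adic Schanuel conjecture.
\begin{itemize}
\item[(AI)]
If $z_1, \dots, z_m \in \C_p^{\times}$ are algebraic over $\Q$ and $\log z_1, \dots, \log z_m$ are linearly independent over $\Q$, then $\log z_1, \dots, \log z_m$ are algebraically independent over $\Q$.
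\end{itemize}
A proof of (AI) was recently announced by OpenAI \cite[Theorem 1.1]{OAI}; we quote the statement from Shimizu \cite[\S 3]{Shi}.
We have not checked that proof, so we keep (AI) as an explicit hypothesis.

Let $X^0$ be the maximal pseudo-null submodule of $X$.

\begin{thm}\label{thm:general}
Assume {\rm (AI)} and suppose $r_2 \geq 1$.
Then the following hold.
\begin{itemize}
\item[(1)]
The characteristic ideal $\cha_{\Lambda}(X)$ is not contained in $I$.
\item[(2)]
We have
\[
\rank_{\Z_p} (X^0)_{\Gamma} \geq \frac{r_2(r_2 - 3)}{2} - r_1.
\]
In particular, the weak form of Greenberg's generalized conjecture holds if $r_2(r_2 - 3) > 2r_1$, for instance if $k$ is totally imaginary and $[k : \Q] \geq 8$.
\item[(3)]
If $\mu = 0$ and $\lambda = r_2$, then $X$ is pseudo-null.
\end{itemize}
\end{thm}

We do not settle the weak form when $r_2(r_2 - 3) \leq 2 r_1$, or when $p$ does not split completely.

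\subsection{The idea of the proof}\label{ss:idea}

We study the supports of the Iwasawa modules at characters of $\Gamma$ of finite order.
There is a Tate sequence
\[
0 \to X_{\Sigma} \to Y_{\Sigma} \to \Lambda \to \Z_p \to 0,
\]
in which forbidding ramification at a prime $v$ imposes one explicit relation on $Y_{\Sigma}$.
This relation disappears at the characters that are trivial on the decomposition group of $v$.
For a CM-type $\Sigma$, counting relations shows that $X_{\Sigma}$ is supported at every such non-trivial character with $v \notin \Sigma$.
We find one that is non-trivial on all the other decomposition groups, and Brumer's theorem then shows that $X$ is {\it not} supported there.
This proves Theorem \ref{thm:Yan}.

At the trivial character all these relations disappear, so we look at their linear terms.
These are alternating forms on the space of homomorphisms $\Gamma \to \C_p$.
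If the support of $X$ contained a divisor through the trivial character, the forms would degenerate along a hypersurface, and hence somewhere on every plane.
We construct a plane on which they never degenerate.
On the other hand, $X$ is supported at the trivial character when $r_2$ is large.
That part of $X$ must therefore be pseudo-null.

The passage to linear terms is an analogue of the tangent cone method for cohomology jump loci in topology (see Libgober \cite{Lib02}).
Cup products, which are first-order data of a similar kind, were applied to pseudo-nullity by McCallum--Sharifi \cite{MS03}.
The use of (AI) to put units in general position appears in Calegari--Mazur \cite{CM09}.

\section{Preliminaries}\label{sec:prelim}

Put $D = \rank_{\Z_p} \Gamma$, so $D \geq r_2 + 1$, and $V = \Q_p \otimes_{\Z_p} \Gamma$.
The ring $\Lambda$ is a regular local ring.
A finitely generated $\Lambda$-module is pseudo-null if its support contains no prime of height $\leq 1$.
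We regard $\Q_p$ as a $\Lambda$-module through the augmentation.

\begin{lem}\label{lem:pd}
A finitely generated $\Lambda$-module $Y$ with $\pd_{\Lambda}(Y) \leq 1$ has no nonzero pseudo-null submodule.
\end{lem}

\begin{proof}
By the Auslander--Buchsbaum formula, an associated prime $\fp$ of $Y$ has height $\pd_{\Lambda_{\fp}}(Y_{\fp}) \leq 1$.
\end{proof}

See Kataoka \cite[Proposition 2.3 and \S 3.2]{Kat24} for a non-commutative version of this lemma and for its use with Tate sequences.

\subsection{Tate sequences}\label{ss:Tate}

Let $G$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $S$.
For $v \in S$, let $\sigma_v: k \to k_v = \Q_p$ be the corresponding embedding, let $\rec_v: \Q_p^{\times} \to G^{\ab}$ be the reciprocity map, and choose a decomposition group $G_v \subset G$.

Let $\mathcal{D}$ be the Galois group of the maximal pro-$p$ extension of $\Q_p$.
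Its abelianization is the pro-$p$ completion of $\Q_p^{\times}$, which is free over $\Z_p$ on $\exp(p)$ and $p$.
Lifts of these two elements generate $\mathcal{D}$, and we write $\tau_v, \varphi_v$ for their images in $G_v$.
The inertia group of $v$ in $\Gamma$ is generated by $\tau_v$, which has infinite order in $\Gal(k^{\cyc}/k)$.
In particular, $\wk/k^{\cyc}$ is unramified.

The following construction is standard (cf.~\cite[\S 5.6]{NSW08} and \cite[\S\S 3--4]{Yan}).

\begin{prop}\label{prop:Tate}
For each $\Sigma \subset S$, there are an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:Tate}
0 \to X_{\Sigma} \to Y_{\Sigma} \to I \to 0
\end{equation}
and a continuous $1$-cocycle $\delta: G \to Y_{\Sigma}$ whose image generates $Y_{\Sigma}$, with the following properties.
\begin{itemize}
\item[(1)]
For some $m$, the module $Y_S$ has a presentation with $m$ generators and $m - r_2 - 1$ relations.
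\item[(2)]
The module $Y_{\Sigma}$ is the quotient of $Y_S$, compatibly with $\delta$, by the elements
\[
\rho_v = (\tau_v - 1) \delta(\varphi_v) - (\varphi_v - 1) \delta(\tau_v),
\qquad v \in S \setminus \Sigma.
\]
\item[(3)]
The map $\delta$ induces an isomorphism $V \simeq Y_{\Sigma} \otimes_{\Lambda} \Q_p$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I_G$ be the augmentation ideal of $\Z_p[[G]]$.
Put $Y_S = \Lambda \otimes_{\Z_p[[G]]} I_G$ and $\delta(g) = 1 \otimes (g - 1)$.
Let $G_0$ be the kernel of $G \to \Gamma$, so $X_S = G_0^{\ab}$.
The $G_0$-homology of $0 \to I_G \to \Z_p[[G]] \to \Z_p \to 0$ gives \eqref{eq:Tate} for $\Sigma = S$, where the first map is induced by $\delta$.
By the global Euler characteristic formula, $G$ has a presentation with $m$ generators and $m - r_2 - 1$ relations (see \cite[\S 10.7]{NSW08}).
This induces a presentation of $I_G$ of the same size (see \cite[\S 5.6]{NSW08}), and (1) follows.

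The inertia subgroup of $\mathcal{D}$ is the inverse image of $1 + p\Z_p \subset \mathcal{D}^{\ab}$, and $1 + p \Z_p$ maps injectively to $\Gamma$.
Hence the inertia group of $G_0$ at the chosen prime above $v$ is the closed commutator subgroup of $G_v$.
As a closed normal subgroup of $G_v$, it is generated by $c_v = \tau_v \varphi_v \tau_v^{-1} \varphi_v^{-1}$.
Therefore $X_{\Sigma}$ is the quotient of $X_S$ by the $\Lambda$-submodule generated by the $c_v$ with $v \notin \Sigma$.
Applying $\delta$ to $\tau_v \varphi_v = c_v \varphi_v \tau_v$, we get $\delta(c_v) = \rho_v$.
So, if we define $Y_{\Sigma}$ by (2), we obtain \eqref{eq:Tate}.

Finally, $\rho_v \in I Y_S$ implies $Y_{\Sigma}/I Y_{\Sigma} = I_G/I_G^2 \simeq G^{\ab}$.
Since $G^{\ab} \to \Gamma$ has finite kernel, (3) follows.
\end{proof}

\subsection{Local coordinates}\label{ss:coord}

Put $H = \Hom_{\Z_p}(\Gamma, \C_p)$, a $\C_p$-vector space of dimension $D$.
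For $a \in H$ and $v \in S$, we set
\[
\alpha_v(a) = a(\tau_v)/p, \qquad \beta_v(a) = a(\varphi_v).
\]
Thus $a \circ \rec_v = \alpha_v(a) \log + \beta_v(a) \ord$, where $\ord$ is the normalized valuation of $\Q_p$.

\begin{lem}\label{lem:CFT}
The map $a \mapsto (\alpha_v(a), \beta_v(a))_{v \in S}$ identifies $H$ with the space of all families $(\alpha_v, \beta_v)_{v \in S}$ in $\C_p$ such that
\begin{equation}\label{eq:rec}
\sum_{v \in S} \bigl( \alpha_v \log \sigma_v(u) + \beta_v \ord \sigma_v(u) \bigr) = 0
\end{equation}
for every $p$-unit $u$ of $k$.
\end{lem}

\begin{proof}
By class field theory, the map from the pro-$p$ completion of $\prod_{v \in S} k_v^{\times}$ to $G^{\ab}$ has finite cokernel, and its kernel is the closure of the image of the $p$-units.
Apply $\Hom_{\Z_p}(-, \C_p)$.
\end{proof}

For example, the family with $\alpha_v = 1$ and $\beta_v = 0$ for all $v$ cuts out $k^{\cyc}$.

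\section{The support at the trivial character}\label{sec:trivial}

Nothing in this section depends on (AI).

\subsection{A non-vanishing criterion}\label{ss:criterion}

For $v \in S$, we define an alternating form on $H$ by
\begin{equation}\label{eq:omega}
\omega_v(a, b) = \alpha_v(a) \beta_v(b) - \beta_v(a) \alpha_v(b).
\end{equation}

\begin{defn}\label{defn:sep}
A two-dimensional subspace $\Pi \subset H$ is a {\it separating plane} if, for every nonzero $a \in \Pi$, we have
\[
\{ b \in H \mid \omega_v(a, b) = 0 \text{ for all $v \in S$} \} = \C_p a.
\]
\end{defn}

\begin{prop}\label{prop:criterion}
If $H$ contains a separating plane, then $\cha_{\Lambda}(X) \not\subset I$.
\end{prop}

\begin{proof}
Let $R$ be the localization of $\Lambda$ at $I$ and let $\fm$ be its maximal ideal.
Then $R$ is a regular local $\Q_p$-algebra with residue field $\Q_p$.
We identify $\fm/\fm^2$ with $V$ by $\gamma - 1 \mapsto \gamma$.
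The associated graded ring of $R$ is then the symmetric algebra of $V$, whose elements we regard as polynomial functions on $H$.

Put $Y = R \otimes_{\Lambda} Y_{\emptyset}$.
By Proposition \ref{prop:Tate}(3) and Nakayama's lemma, there is a surjection $R \otimes_{\Q_p} V \to Y$ that induces the identity of $V$ modulo $\fm$.
Lifting $\delta(\tau_v)$ and $\delta(\varphi_v)$ in the formula for $\rho_v$, we obtain for each $v \in S$ an element of its kernel.
This element lies in $\fm \otimes V$, and its class in $\fm/\fm^2 \otimes V = V \otimes V$ is $\tau_v \otimes \varphi_v - \varphi_v \otimes \tau_v$.
After choosing a basis of $V$, these elements form the rows of a matrix $C$ with $D$ columns and entries in $\fm$.
Let $\ol{C}$ be its reduction modulo $\fm^2$, which is a matrix of linear forms on $H$.
Its value $\ol{C}(a)$ at $a \in H$ represents the linear map
\[
H \to \C_p^S, \qquad b \mapsto (p \, \omega_v(a, b))_{v \in S}.
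\]

Suppose $\cha_{\Lambda}(X) \subset I$.
Then the support of $R \otimes_{\Lambda} X$ contains a prime $\fp = (f)$ of $R$ of height one.
Since $R_{\fp}$ is a discrete valuation ring, \eqref{eq:Tate} gives $Y_{\fp} \simeq (R_{\fp} \otimes_{\Lambda} X) \oplus R_{\fp}$, and this module needs at least two generators.
Hence $C$ has rank at most $D - 2$ modulo $\fp$, that is, $f$ divides all the minors of $C$ of size $D - 1$.

Such a minor lies in $\fm^{D-1}$, and its class modulo $\fm^D$ is the corresponding minor of $\ol{C}$.
The latter is therefore either zero or the initial form of the former.
In both cases it is divisible by the initial form $\ol{f}$ of $f$.
Now $\ol{f}$ is homogeneous of positive degree, so it vanishes at some nonzero point $a$ of any given plane in $H$.
Then $\ol{C}(a)$ has rank at most $D - 2$, and its kernel is larger than $\C_p a$.
Thus no plane is separating.
\end{proof}

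\subsection{Pseudo-null submodules}\label{ss:PN}

The count in the next proof is essentially the one by which Fujii \cite[Lemma 3.9]{Fuj22} showed that $X \neq 0$ for totally imaginary fields of degree at least eight.

\begin{prop}\label{prop:rank}
If $\cha_{\Lambda}(X) \not\subset I$, then
\[
\rank_{\Z_p} (X^0)_{\Gamma} = \rank_{\Z_p} X_{\Gamma} \geq \frac{r_2(r_2 - 3)}{2} - r_1.
\]
\end{prop}

\begin{proof}
The associated primes of $X/X^0$ have height one and divide $\cha_{\Lambda}(X)$.
None of them is contained in $I$, so $X^0$ and $X$ have the same localization at $I$.
This gives the equality.

By \eqref{eq:Tate}, we have an exact sequence
\[
\Tor_1^{\Lambda}(Y_{\emptyset}, \Q_p) \to \Tor_1^{\Lambda}(I, \Q_p) \to X \otimes_{\Lambda} \Q_p.
\]
The middle term is $H_2(\Gamma, \Z_p) \otimes_{\Z_p} \Q_p \simeq \bigwedge^2 V$.
By Proposition \ref{prop:Tate}, the module $Y_{\emptyset}$ has a presentation with $m$ generators and $m - 1 + r_1 + r_2$ relations, whose matrix has rank $m - D$ after tensoring with $\Q_p$.
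So the first term has dimension at most $D - 1 + r_1 + r_2$.
Therefore
\[
\rank_{\Z_p} X_{\Gamma} \geq \binom{D}{2} - (D - 1) - r_1 - r_2 = \binom{D-1}{2} - r_1 - r_2,
\]
and we conclude by $D - 1 \geq r_2$.
\end{proof}

\subsection{The case of minimal Iwasawa invariants}\label{ss:minimal}

Put $\Gamma' = \Gal(\wk/k^{\cyc})$.
Since $\wk/k^{\cyc}$ is unramified, the five-term sequence in group homology gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:five}
\textstyle \bigwedge^2 \Gamma' \to X_{\Gamma'} \to X(k^{\cyc}) \to \Gamma' \to 0,
\end{equation}
where $\Gamma$ acts trivially on the first term.
In particular, $\lambda \geq D - 1 \geq r_2$.

\begin{prop}\label{prop:minimal}
If $\mu = 0$, $\lambda = r_2$, and $\cha_{\Lambda}(X) \not\subset I$, then $X$ is pseudo-null.
\end{prop}

\begin{proof}
Write $\Z_p[[\Gamma/\Gamma']] = \Z_p[[T]]$, where $T$ generates the augmentation ideal.
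The assumptions on $\mu$ and $\lambda$ imply that $X(k^{\cyc}) \to \Gamma'$ has finite kernel.
So, by \eqref{eq:five}, no prime of $\Z_p[[T]]$ of height one other than $(T)$ lies in the support of $X_{\Gamma'}$.

Suppose that a prime $(f)$ of $\Lambda$ of height one lies in the support of $X$.
The image of $f$ in $\Z_p[[T]]$ is not a unit, so it lies in some prime of height one.
By Nakayama's lemma, this prime is in the support of $X_{\Gamma'}$, and hence equals $(T)$.
Then $f \in I$, which contradicts $\cha_{\Lambda}(X) \not\subset I$.
\end{proof}

\section{Results for CM-fields}\label{sec:CM}

In this section, $k$ is a CM-field of degree $2d$, so $r_2 = d$.
We prove Theorems \ref{thm:Yan} and \ref{thm:GGC_CM} without using (AI) or Leopoldt's conjecture.

\subsection{The Gross matrix}\label{ss:Gross}

Write $S = \{v_1, \dots, v_d, \ol{v}_1, \dots, \ol{v}_d\}$ and $\sigma_j = \sigma_{v_j}$.
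Let $h$ be the class number of $k$.
Choose a generator $\pi_i$ of $v_i^h$ and put $u_i = \pi_i/\ol{\pi}_i$.
We define a $d \times d$ matrix $M$ over $\Q_p$ by
\[
M_{ij} = - h^{-1} \log \sigma_j(u_i).
\]

\begin{lem}\label{lem:entries}
All entries of $M$ are nonzero, and $M_{1j} \neq \pm M_{11}$ for $j \neq 1$.
\end{lem}

\begin{proof}
The kernel of $\log$ on $\Q_p^{\times}$ is generated by $p$ and the roots of unity.
All complex absolute values of the algebraic numbers $\sigma_j(u_i)$ are $1$.
So, if a product of powers of them has logarithm zero, then it is a root of unity.
Clearly $\sigma_j(u_i)$ is not a root of unity.
Neither is $\sigma_1(u_1) \sigma_j(u_1)^{\pm 1}$ for $j \neq 1$, since its valuation is $h$.
\end{proof}

For $t \in \C_p$ and $x \in \C_p^d$, there is an element $a(t, x) \in H$ with coordinates
\begin{equation}\label{eq:atx}
(\alpha_{v_i}, \beta_{v_i}) = (t + x_i, \, (Mx)_i),
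\qquad
(\alpha_{\ol{v}_i}, \beta_{\ol{v}_i}) = (t - x_i, \, -(Mx)_i).
\end{equation}
Indeed, the contribution of $t$ to \eqref{eq:rec} is $t \log N_{k/\Q}(u) = 0$.
The contribution of $x$ vanishes by symmetry if $u = \ol{u}$, and by the definition of $M$ if $u = u_i$.
These elements generate a subgroup of finite index of the $p$-units, so Lemma \ref{lem:CFT} applies.
Note that $(t, x) \mapsto a(t, x)$ is injective, and that $a(t, x)$ takes values in $\Q_p$ if $t$ and the $x_i$ lie in $\Q_p$.

\subsection{Proof of Theorem \ref{thm:Yan}}\label{ss:pf_Yan}

Suppose $d \geq 2$.
We number the primes so that $S \setminus \Sigma = \{v_1, \dots, v_d\}$.

\begin{claim}\label{claim:chi}
There is a character $\chi: \Gamma \to \ol{\Q}_p^{\times}$ of finite order that is trivial on $G_{v_1}$ and non-trivial on $G_w$ for every $w \in S \setminus \{v_1\}$.
\end{claim}

\begin{proof}
Let $x$ range over the hyperplane $(Mx)_1 = 0$ in $\Q_p^d$ and put $a = a(-x_1, x)$.
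By \eqref{eq:atx}, $a$ vanishes on $G_{v_1}$.
The coordinates $\alpha_w(a)$ for $w \neq v_1$ are
\[
-2x_1, \qquad x_j - x_1, \qquad -x_j - x_1 \qquad (2 \leq j \leq d).
\]
By Lemma \ref{lem:entries} and $d \geq 2$, none of these linear forms is proportional to $(Mx)_1$.
So we can choose $x$ in the hyperplane at which all of them are nonzero.
After scaling, $a$ takes values in $\Z_p$.
Then $\chi(\gamma) = \zeta^{a(\gamma)}$ has the required properties if $\zeta$ is a root of unity of sufficiently large $p$-power order.
\end{proof}

Let $E = \Q_p(\chi)$, regarded as a $\Lambda$-module through $\chi$.
Since $\chi$ is non-trivial, $I$ becomes the unit ideal after localization at the kernel of $\Lambda \to E$.
So \eqref{eq:Tate} splits there, and for any $\Sigma' \subset S$ we have
\begin{equation}\label{eq:dim}
\dim_E (Y_{\Sigma'} \otimes_{\Lambda} E) = \dim_E (X_{\Sigma'} \otimes_{\Lambda} E) + 1.
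\end{equation}

\begin{claim}\label{claim:Sigma}
We have $X_{\Sigma} \otimes_{\Lambda} E \neq 0$.
\end{claim}

\begin{proof}
By Proposition \ref{prop:Tate}(1), the space $Y_S \otimes_{\Lambda} E$ has dimension at least $d + 1$.
Its quotient by the images of $\rho_{v_1}, \dots, \rho_{v_d}$ is $Y_{\Sigma} \otimes_{\Lambda} E$.
The image of $\rho_{v_1}$ is zero because $\chi(\tau_{v_1}) = \chi(\varphi_{v_1}) = 1$.
Hence the quotient has dimension at least $2$, and we apply \eqref{eq:dim}.
\end{proof}

\begin{claim}\label{claim:unr}
We have $X \otimes_{\Lambda} E = 0$.
\end{claim}

\begin{proof}
Suppose not.
By \eqref{eq:dim}, the space $\Hom_{\Lambda}(Y_{\emptyset}, E)$ has dimension at least $2$.
Composition with $\delta$ embeds it into the space of continuous $1$-cocycles $G \to E$, in which the coboundaries form a line.
So there is a cocycle $\xi$ that is not a coboundary and satisfies
\[
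(\chi(\tau_w) - 1) \xi(\varphi_w) = (\chi(\varphi_w) - 1) \xi(\tau_w)
\]
for all $w \in S$.
For $w \neq v_1$, this says that $(\xi(\tau_w), \xi(\varphi_w))$ is a multiple of the nonzero vector $(\chi(\tau_w) - 1, \chi(\varphi_w) - 1)$.
Hence the restriction of $\xi$ to $G_w$ is a coboundary.

Let $G' \subset G$ be the kernel of $\chi$, let $k'$ be its fixed field, and put $\Delta = \Gal(k'/k)$.
Since $H^1(\Delta, E) = 0$, the restriction of $\xi$ to $G'$ is a nonzero homomorphism $\xi': G' \to E$.
It satisfies $\xi'(g y g^{-1}) = \chi(g) \xi'(y)$ for $g \in G$ and $y \in G'$.
It vanishes on $G' \cap G_w$ for $w \neq v_1$, and hence on all the conjugates of this group.
Thus $\xi'$ is unramified outside the primes above $v_1$.

Let $U$ be the product of the local unit groups of $k'$ at the primes above $v_1$.
By class field theory, $\xi'$ induces a continuous homomorphism $\eta: U \to E$ that kills the global units.
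It is nonzero because the class group of $k'$ is finite.
Since $v_1$ splits completely in $k'$, we may extend $\sigma_1$ to $\sigma: k' \to \Q_p$, and the embeddings $\sigma g$ with $g \in \Delta$ identify $U$ with $(\Z_p^{\times})^{\Delta}$.
The equivariance of $\xi'$ then shows that $\eta$ is a nonzero multiple of
\[
u \mapsto \sum_{g \in \Delta} \chi(g)^{-1} \log \sigma(g u).
\]

Brumer's theorem \cite{Bru67} states that $p$-adic logarithms of algebraic $p$-adic units that are linearly independent over $\Q$ are linearly independent over $\ol{\Q}$.
So $\log \circ \, \sigma$ is injective on $\ol{\Q} \otimes_{\Z} \mathcal{O}_{k'}^{\times}$.
Since $\eta$ kills the global units, the $\chi$-component of this representation of $\Delta$ is zero.
However, by the Dirichlet--Herbrand theorem, every non-trivial character of $\Delta$ occurs in it with multiplicity $d$.
This is a contradiction.
\end{proof}

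Claims \ref{claim:Sigma} and \ref{claim:unr} show that $\Ker(X_{\Sigma} \to X) \neq 0$.
It remains to see that this kernel is not pseudo-null.
As $X$ is torsion, we may assume that $X_{\Sigma}$ is torsion, so $Y_{\Sigma}$ has rank one.
By Proposition \ref{prop:Tate}, there is an exact sequence
\[
\Lambda^{m-1} \to \Lambda^m \to Y_{\Sigma} \to 0,
\]
and comparing ranks shows that the first map is injective.
By Lemma \ref{lem:pd}, no nonzero submodule of $X_{\Sigma} \subset Y_{\Sigma}$ is pseudo-null.
Theorem \ref{thm:Yan} follows.

\subsection{Proof of Theorem \ref{thm:GGC_CM}}\label{ss:pf_GGC}

Suppose $\mu = 0$ and $\lambda = d$.
By \eqref{eq:five} we have $D = d + 1$, so every element of $H$ is of the form $a(t, x)$.

\begin{claim}\label{claim:Gross}
The matrix $M$ is invertible.
\end{claim}

\begin{proof}
Let $P \subset X(k^{\cyc})$ be the submodule generated by the decomposition groups of the $p$-adic primes.
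It is classical that the minus part of $P$ has $\Z_p$-rank $d$ (see \cite[(11.4.9)]{NSW08}).
So $X(k^{\cyc})/P$ is finite, and the groups $\Gamma' \cap \Gamma_v$ generate an open subgroup of $\Gamma'$, where $\Gamma_v$ is the image of $G_v$ in $\Gamma$.
The group $\Gamma' \cap \Gamma_v$ is generated by $\varphi_v$.
Therefore, if $Mx = 0$, then $a(0, x)$ vanishes on $\Gamma'$ by \eqref{eq:atx}.
It is then a multiple of $a(1, 0)$, which forces $x = 0$.
\end{proof}

Let $e_1 \in \C_p^d$ be the first standard basis vector.

\begin{claim}\label{claim:plane_CM}
The elements $a(t, s e_1)$ with $s, t \in \C_p$ form a separating plane.
\end{claim}

\begin{proof}
Let $a = a(t, x)$ and $b = a(t', x')$.
By taking sums and differences, we see that the equations $\omega_{v_i}(a, b) = \omega_{\ol{v}_i}(a, b) = 0$ are equivalent to
\[
x_i (Mx')_i = x'_i (Mx)_i,
\qquad
t (Mx')_i = t' (Mx)_i.
\]
Assume these hold for all $i$, with $x = s e_1$ and $(s, t) \neq (0, 0)$.
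If $s \neq 0$, then $(Mx)_i = s M_{i1} \neq 0$ by Lemma \ref{lem:entries}.
The first equations give $x' = s' e_1$ for some $s'$, and the second then give $t s' = t' s$.
If $s = 0$, the second equations give $Mx' = 0$, so $x' = 0$ by Claim \ref{claim:Gross}.
In both cases $b \in \C_p a$.
\end{proof}

Theorem \ref{thm:GGC_CM} now follows from Propositions \ref{prop:criterion} and \ref{prop:minimal}.

\subsection{The work of Fujii and Yanagisawa}\label{ss:compare}

Yanagisawa \cite[Proposition 1.4]{Yan} proved that $X_{\Sigma} \neq 0$ when $d \geq 2$, which gives his conjecture in the case $X = 0$.
For quartic CM-fields with $X(k^{\cyc}) \simeq \Z_p^2$, he showed that his conjecture is equivalent to the pseudo-nullity of $X$ (\cite[Theorem 1.12]{Yan}) and verified it in examples.
The biquadratic fields among these had been treated by Bandini \cite{Ban07}.
Theorem \ref{thm:GGC_CM} proves the pseudo-nullity for all such quartic fields, as well as for their analogues in every degree.
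Theorem \ref{thm:Yan} also shows that, for $d \geq 2$, the module $X$ is pseudo-null whenever $X_{\Sigma}$ is torsion with prime characteristic ideal (cf.~\cite[Theorem 5.2]{Yan}).

Fujii \cite{Fuj17} proved the pseudo-nullity of $X$ when $p$ does not divide the class number of $k$, and the maximal real subfield satisfies Leopoldt's conjecture and has trivial Iwasawa invariants.
His theorem allows $\lambda > d$, whereas Theorem \ref{thm:GGC_CM} has no condition on the class number.

\section{Results for general number fields}\label{sec:general}

In this section, we assume (AI) and $r_2 \geq 1$.
By Propositions \ref{prop:criterion}, \ref{prop:rank}, and \ref{prop:minimal}, Theorem \ref{thm:general} will follow once we find a separating plane.
In \S \ref{ss:generic}, we show that $H$ is the generic member of an explicit family.
In \S \ref{ss:pf_general}, we check the required property on a special member.

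\subsection{A generic description of $H$}\label{ss:generic}

Let $N \subset \Q_p$ be the compositum of the fields $\sigma_v(k)$.
It is a totally imaginary Galois extension of $\Q$ in which $p$ splits completely.
Put $\cG = \Gal(N/\Q)$ and fix a complex conjugation $c \in \cG$.
We identify $S$ with the set of embeddings $k \to N$, on which $\cG$ acts transitively.
The element $c$ has exactly $r_2$ orbits of length two, which we denote by $\{\sigma_i, c \sigma_i\}$ for $1 \leq i \leq r_2$.

For $g \in \cG$ and a function $f$ on $S$, we set $(P_g f)(\sigma) = f(g \sigma)$.
We introduce the following $\Q$-vector spaces.
\begin{itemize}
\item
$W$ is the space of functions $S \to \Q$ whose values sum to zero.
\item
$\cA \subset \End_{\Q}(W)$ is the algebra spanned by the $P_g$.
\item
$B = \{ f \in W \mid P_c f = -f\}$.
It has a basis $e_1, \dots, e_{r_2}$, where $e_i$ takes the value $1$ at $\sigma_i$, the value $-1$ at $c \sigma_i$, and $0$ elsewhere.
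\end{itemize}
For a finite-dimensional $\Q$-vector space $U$, we write $U_{\C_p} = U \otimes_{\Q} \C_p$.
A point of $U_{\C_p}$ is called {\it generic} if its coordinates with respect to a basis of $U$ are algebraically independent over $\Q$.
Surjective $\Q$-linear maps send generic points to generic points.

\begin{prop}\label{prop:generic}
There is a generic point $(A, A')$ of $(\cA \oplus \cA)_{\C_p}$ such that
\begin{equation}\label{eq:param}
(t, x) \mapsto (\alpha, \beta) = (t + Ax, \, A'x)
\end{equation}
defines an isomorphism $\C_p \oplus B_{\C_p} \simeq H$.
Here $t$ is regarded as a constant function on $S$.
\end{prop}

\begin{proof}
Let $\mathfrak{P}$ be the prime of $N$ given by $N \subset \Q_p$, and let $\pi$ be a generator of $\mathfrak{P}^h$ for some $h \geq 1$.
By Minkowski's theorem, $N$ has a unit $\varepsilon$ with $c \varepsilon = \varepsilon$ whose conjugates generate a subgroup of finite index of the unit group.
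The conjugates of $\varepsilon$ and $\pi$ then generate a subgroup of finite index of the $p$-units of $N$.

Fix $\sigma_0 \in S$ and use it to regard $k$ as a subfield of $N$.
It is enough to impose \eqref{eq:rec} on the norms to $k$ of the $p$-units $u$ of $N$, for which it reads
\[
\sum_{g \in \cG} \bigl( \alpha(g \sigma_0) \log (g u) + \beta(g \sigma_0) \ord (g u) \bigr) = 0.
\]
Take $u = \gamma^{-1} \varepsilon$ and $u = \gamma^{-1} \pi$ for all $\gamma \in \cG$.
Since $\ord(\pi) = h$ and $\ord(g \pi) = 0$ for $g \neq 1$, the conditions become $L \alpha = 0$ and $\beta = L' \alpha$, where
\[
L = \sum_{g \in \cG} \log(g \varepsilon) P_g,
\qquad
L' = - h^{-1} \sum_{g \in \cG} \log(g \pi) P_g.
\]
Both operators kill the constant functions, because the norms of $\varepsilon$ and $\pi$ to $\Q$ have logarithm zero.
We regard them as elements of $\cA_{\C_p}$.
By Lemma \ref{lem:CFT},
\begin{equation}\label{eq:H}
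H \simeq \{ (t + f, \, L' f) \mid t \in \C_p, \ f \in W_{\C_p}, \ L f = 0 \}.
\end{equation}

Let $U' \subset \Q^{\cG}$ be the space of vectors $(z_g)_g$ with sum zero, and let $U \subset U'$ be the subspace defined by $z_{gc} = z_g$ for all $g$.
The pair $((\log g \varepsilon)_g, (\log g \pi)_g)$ is a point of $(U \oplus U')_{\C_p}$.
The group of $p$-units of $N$ has rank $\frac{3}{2} \# \cG - 1$, and the kernel of $\log$ on it has rank one.
So the entries of this point span a $\Q$-vector space of dimension
\[
\tfrac{3}{2} \# \cG - 2 = \dim_{\Q} (U \oplus U').
\]
By (AI), the point is generic.

We have $\sum_g P_g = 0$ on $W$ and $P_{gc} = P_c P_g$.
Hence the map $(z_g)_g \mapsto \sum_g z_g P_g$ sends $U'$ onto $\cA$ and $U$ onto $(1 + P_c) \cA$.
It follows that $(L, L')$ is a generic point of $((1 + P_c) \cA \oplus \cA)_{\C_p}$.
Now $\cA = (1 + P_c) \cA \oplus (1 - P_c) \cA$, and $\C_p$ has infinite transcendence degree over $\Q$.
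So we can choose $Z \in ((1 - P_c) \cA)_{\C_p}$ such that $(L + Z, L')$ is a generic point of $(\cA \oplus \cA)_{\C_p}$.

In particular, $L + Z$ is invertible in $\cA_{\C_p}$.
We put
\[
A = (L + Z)^{-1}, \qquad A' = L' (L + Z)^{-1}.
\]
The pair $(A, A')$ is the image of $(L + Z, L')$ under a birational involution defined over $\Q$, so it is generic.
Finally, $(1 + P_c)(L + Z) = 2L$ shows that the kernel of $L$ on $W_{\C_p}$ is $A B_{\C_p}$.
The proposition follows from \eqref{eq:H}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{ss:pf_general}

For an arbitrary pair $(A, A') \in (\cA \oplus \cA)_{\C_p}$, formulas \eqref{eq:omega} and \eqref{eq:param} define alternating forms $\omega_{\sigma}$ on $\C_p \oplus B_{\C_p}$.
We call the pair {\it good} if the plane $\Pi = \C_p \oplus \C_p e_1$ satisfies the condition of Definition \ref{defn:sep} for these forms.
By Proposition \ref{prop:generic}, we have to show that generic pairs are good.

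A pair fails to be good exactly when there is a nonzero $a \in \Pi$ for which the map $b \mapsto (\omega_{\sigma}(a, b))_{\sigma}$ has rank less than $r_2$.
This rank condition defines a closed subset, defined over $\Q$, of the product of the affine space $\cA \oplus \cA$ and the projective line $\mathbb{P}(\Pi)$.
Its projection to $\cA \oplus \cA$ is again closed and defined over $\Q$.
If the projection contained a generic pair, it would be the whole space.
So it is enough to find one good pair, which is done in the next two claims.

\begin{claim}\label{claim:A}
There is $A \in \cA$ such that $(A e_1)(\sigma_i) \neq (A e_1)(c \sigma_i)$ for $2 \leq i \leq r_2$.
\end{claim}

\begin{proof}
Given $i$, choose $g \in \cG$ with $g \sigma_i = \sigma_1$.
Then $(P_g e_1)(\sigma_i) = 1$, whereas $(P_g e_1)(c \sigma_i) \neq 1$ because $g c \sigma_i \neq \sigma_1$.
So each of the finitely many conditions excludes only a proper subspace of $\cA$.
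\end{proof}

\begin{claim}\label{claim:good}
For $A$ as in Claim \ref{claim:A}, the pair $(A, 1)$ is good.
\end{claim}

\begin{proof}
Let $a = (t, s e_1) \neq 0$ and $b = (t', x')$, and suppose that $\omega_{\sigma}(a, b) = 0$ for all $\sigma \in S$.
For $i \geq 2$ and $\sigma \in \{\sigma_i, c \sigma_i\}$, we have $e_1(\sigma) = 0$, and so
\[
\omega_{\sigma}(a, b) = \pm \bigl( t + s (A e_1)(\sigma) \bigr) x'(\sigma_i).
\]
By the choice of $A$, the factor $t + s (A e_1)(\sigma)$ is nonzero for at least one of the two embeddings $\sigma$.
Hence $x'(\sigma_i) = 0$ for all $i \geq 2$, that is, $x' = s' e_1$ for some $s'$.
Putting $\kappa = (A e_1)(\sigma_1)$, we obtain
\[
0 = \omega_{\sigma_1}(a, b) = (t + s \kappa) s' - s (t' + s' \kappa) = t s' - s t'.
\]
Therefore $b \in \C_p a$.
\end{proof}

Thus $H$ contains a separating plane.
Assertion (1) of Theorem \ref{thm:general} follows from Proposition \ref{prop:criterion}.
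Assertions (2) and (3) then follow from Propositions \ref{prop:rank} and \ref{prop:minimal}, respectively.

\end{document}
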